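\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\kk}{\mathbf k}
\newcommand{\vac}{\mathbf 1}
\newcommand{\der}{\partial}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Fusion rules for semi-degenerate modules\\ of the vertex operator algebra $W_N$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

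\begin{abstract}
For generic parameters, an intertwining operator with nonzero leading coefficient among semi-degenerate $W_N$-modules of coprime type exists exactly when the Deligne--Simpson problem of that type is solvable. It is unique up to a scalar exactly in the rigid case. The size of the space of conformal blocks is also computed in positive genus.
\end{abstract}

\section{Introduction}

This paper treats the fusion rules, and more generally the conformal blocks, among the semi-degenerate modules of the principal $W$-algebra $W_N$ of $\mathfrak{gl}_N$.

Frenkel and Zhu \cite{FZ} related fusion rules to contractions of bimodules over Zhu's algebra. Abe \cite{A} showed how to use this for a vertex operator algebra which is neither rational nor generated by its Virasoro element. He wrote down relations among descendants of the lowest weight vectors in a free field realization and turned them into linear equations on the contraction, with coefficients polynomial in the lowest weights. The resulting upper bounds were then matched by intertwining operators coming from the free fields. Our upper bound for $W_N$ also starts from relations among descendants.

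For $N\geq3$ the fusion rule among three Verma modules of $W_N$ is infinite, and it has long been a problem to find the modules for which it is finite and nonzero; see \cite{BW}. The basic example has two Verma modules and one module of type $(N-1,1)$ \cite{FL,Wy}. It was studied further in \cite{GIL} at the special central charge of isomonodromy theory and in \cite{Ne} for the $q$-deformed algebra. Semi-degenerate modules attached to all partitions of $N$ appear in \cite{KMST}, and gauge theory predicts that their conformal blocks are counted by functions on a Coulomb branch (cf. \cite{CD}). A connection with the rigid local systems of Katz \cite{K} was found for $W_3$ in \cite{BHS}. To our knowledge, neither the prediction nor a general criterion for uniqueness has been proved. General finiteness theorems such as \cite{AN} assume cofiniteness conditions and do not apply.

Let $N\geq2$ and $\kappa\neq0,1$. Let $J_1,\dots,J_N$ be free bosons with $J_a(z)J_b(w)\sim\kappa(\kappa-1)\delta_{ab}(z-w)^{-2}$. The algebra $W=W_N$ is generated by the coefficients of the Miura operator
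\begin{equation}\label{miura}
D(z)=(\der_z+J_1(z))\cdots(\der_z+J_N(z))=\sum_{k=0}^NW_k(z)\der_z^{N-k}.
\end{equation}
Let $\mu=(\mu_1,\dots,\mu_\ell)$ be a partition of $N$ and $\xi\in\C^\ell$. Consider the Fock module on which the zero modes of $J_1,\dots,J_N$ act by $\xi_1$ ($\mu_1$ times), \dots, $\xi_\ell$ ($\mu_\ell$ times). The \emph{semi-degenerate module} $M(\mu,\xi)$ is the $W$-submodule generated by its lowest weight vector. For generic parameters it is irreducible, and $\mu=(1^N)$ gives the Verma modules.

Let $C$ be a smooth projective curve of genus $g$ with distinct points $x_1,\dots,x_n$. Attach $M^i=M(\mu^i,\xi^i)$, with lowest weight vector $v_i$, to $x_i$, and put $v=v_1\otimes\cdots\otimes v_n$. Let $H$ be the space of coinvariants, so that $H^*$ is the space of conformal blocks. Let $H_m\subset H$ be spanned by the vectors obtained from $v$ by applying at most $m$ modes of $W_1,\dots,W_N$. One has $H=0$ unless
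\begin{equation}\label{charge}
\sum_{i,j}\mu^i_j\xi^i_j=0.
\end{equation}
Fix a countable algebraically closed field $\kk_0\subset\C$ over which $C$, the points and their local coordinates are defined. We call the parameters \emph{generic} if (\ref{charge}) holds and $\kappa$, together with all but one of the $\xi^i_j$, is algebraically independent over $\kk_0$. Put
$$p=1+(g-1)N^2+\frac12\sum_i\Big(N^2-\sum_j(\mu^i_j)^2\Big).$$
For $g=0$, take the star-shaped Dynkin diagram with a central node $0$ and $n$ legs, the $i$-th leg having one node fewer than $\mu^i$ has parts. In the root lattice of its Kac--Moody algebra put
$$\alpha=N\alpha_0+\sum_i\sum_{j\geq1}(\mu^i_{j+1}+\mu^i_{j+2}+\cdots)\alpha_{ij}.$$
Then $p=1-(\alpha,\alpha)/2$. We say that the type is \emph{coprime} if the numbers $\mu^i_j$ have greatest common divisor $1$.

\begin{mainthm}
Let the parameters be generic.

\noindent
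(1) Let $g=0$, $n\geq3$, and let the type be coprime. If $\alpha$ is a root, then $\dim H_m=\binom{m+p}{p}$ for all $m\geq0$. Thus $\dim H=1$ for a real root and $\dim H=\infty$ for an imaginary root.

\noindent
(2) Let $g=0$, $n\geq3$, and let the type be coprime. If $\alpha$ is not a root, then every conformal block vanishes on $v$. If in addition some $\mu^i$ is $(1^N)$, then $H=0$.

\noindent
(3) If $g\geq2$, or if $g=1$ and some $\mu^i$ is not $(N)$, then $\dim H_m=\binom{m+p}{p}$ for all $m\geq0$.
\end{mainthm}

By \cite{CB}, the coprime types for which $\alpha$ is a root are those realized by local systems on $\PP^1$ with generic semisimple local monodromies. The real roots correspond to the rigid ones. So each coprime rigid type with three singular points gives a fusion rule equal to $1$. In particular we obtain all the fusion rules from two generic semi-degenerate modules into a generic Verma module (Corollary \ref{simpson}). Special parameters and non-coprime types in genus zero are not treated. When no $\mu^i$ is $(1^N)$, part (2) does not exclude nonzero blocks that vanish on $v$.

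The proof starts from the observation that $D(z)v_i$ satisfies exactly the linear equations which define a generalized Riemann scheme in Oshima's theory of Fuchsian operators \cite{O}. These equations play the role of Abe's singular vector relations. The $m$-point function of $D$ is a differential operator in $m$ variables, subject to these equations at the $x_i$ and to one more linear condition along the diagonals. This is a finite linear system depending polynomially on $\kappa$, and its specialization to $\kappa=0$ gives the upper bound. The idea that products of Miura operators are operators of Calogero type is due to Gaiotto and Rap\v{c}\'ak \cite{GR}, and similar deformations of symmetric powers were studied by Rains \cite{R}. For the lower bound we show that the coinvariants of a free field lattice have no $\kappa$-torsion.

Subsections \ref{S21}, \ref{S22} and \ref{S23} recall conformal blocks, the algebra $W$ and Fuchsian operators. Subsection \ref{S31} describes the modules $M(\mu,\xi)$, Subsection \ref{S32} contains two lemmas, and Subsection \ref{S33} gives the upper bound. The main theorem and its consequence for fusion rules are stated in Subsection \ref{S41}, and the proof is completed in Subsection \ref{S42}.

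\section{Preliminaries}

\subsection{Conformal blocks and fusion rules}\label{S21}

The facts in this subsection are taken from \cite[Chapters 6, 9 and 10]{FB}. Let $V$ be a vertex operator algebra with $Y(a,z)=\sum a_{(r)}z^{-r-1}$ and Virasoro operators $L(r)$. Let $t_i$ be a local coordinate at $x_i$, let $M^i$ be $V$-modules, and put $M=M^1\otimes\cdots\otimes M^n$.

Adjoining a further point with the module $V$ does not change the space of conformal blocks. We therefore assume that there is a function $z$ which is regular and \'etale on $U=C\setminus\{x_1,\dots,x_n\}$. All these choices are made over $\kk_0$. The function $z$ trivializes the vertex algebra bundle on $U$, so each $a\in V$ gives a field $Y_i(a,z)$ acting on the $i$-th factor of $M$. It is a series in $t_i$, obtained from $Y(\cdot,t_i)$ by a change of coordinate which involves only the $L(r)$ with $r\geq0$.

We have $Y_i(L(-1)a,z)=\der_zY_i(a,z)$. For $u\in M$ and large $r$, the series
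\begin{equation}\label{local}
(z-w)^rY_i(a,z)Y_j(b,w)u
\end{equation}
has poles of bounded order in both local variables, and it does not change when the two fields are exchanged. For $i=j$ its expansion along the diagonal is $\sum_s(z-w)^{r-s-1}Y_i(a_{(s)}b,w)u$.

For $f\in\C[U]$ put $a[f]=\sum_i\Res_{x_i}f\,Y_i(a,z)\,dz$. Then
\begin{equation}\label{comm}
[a[f],b[h]]=\sum_{s\geq0}\frac1{s!}(a_{(s)}b)[h\,\der_z^sf].
\end{equation}

\begin{dfn}
The space of \emph{coinvariants} is $H=M/\sum_{a,f}a[f]M$. A \emph{conformal block} is an element of $H^*$.
\end{dfn}

For $C=\PP^1$ with the points $1,0,\infty$, the space $H^*$ is the space of intertwining operators from $M^1\otimes M^2$ to the contragredient module $(M^3)'$. Its dimension is the fusion rule $N_{M^1M^2}^{(M^3)'}$.

By the residue theorem and its converse, a functional $\phi$ on $M$ kills $a[f]M$ for all $f$ if and only if, for each $u$, the series $\phi(Y_i(a,z)u)$ are the expansions of one function in $\C[U]$.

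A conformal block $\phi$ has correlation functions $\phi(a_1(z_1)\cdots a_m(z_m)u)$. They are symmetric and regular on $U^m$ off the diagonals, and their iterated expansions at the $x_i$ are given by the fields $Y_i$. We also use the following two properties.
\begin{itemize}
\item[(a)] For fixed $z_2,\dots,z_m$, the expansion at $z_1=x_i$ is the image of $Y_i(a_1,z_1)u$ under a functional on $M$ which does not depend on $a_1$.
\item[(b)] For fixed $z_3,\dots,z_m$ and a further point $y\in U$, the expansion at $z_1=z_2=y$ is the image of $Y(a_1,z_1-y)Y(a_2,z_2-y)\vac$ under a functional on $V$ which does not depend on $a_1,a_2$.
\end{itemize}

\subsection{The vertex operator algebra $W_N$}\label{S22}

Put $\eta=\kappa(\kappa-1)$. Let $\pi=\C[J_{a,-d}\mid 1\leq a\leq N,\ d\geq1]$ be the Heisenberg vertex algebra with $[J_{a,d},J_{b,d'}]=\eta d\,\delta_{ab}\delta_{d+d',0}$. The normally ordered monomials in $W_1,\dots,W_N$ and their derivatives form a basis of a vertex subalgebra $W\subset\pi$, which is the principal $W$-algebra of $\mathfrak{gl}_N$ at shifted level $\kappa/(\kappa-1)$ \cite{FLu,AM}. It contains the Virasoro element
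$$\omega=\frac1{2\eta}\sum_a\big(J_a^2+(N+1-2a)\der J_a\big)=\frac1\eta\Big(\frac12W_1^2-W_2+\frac{N-1}2\der W_1\Big).$$

Put $\Delta_a=(N+1-2a)/2$, so that $L(1)J_a=-2\Delta_a\vac$. With $t=t_i$ and $t'=dt/dz$, this gives, on any Fock module,
$$\der_z+Y_i(J_a,z)=(t')^{\Delta_a+1}(\der_t+J_a(t))(t')^{-\Delta_a}.$$
The fields $J_a$ with different $a$ commute. Multiplying over $a$, we obtain
\begin{equation}\label{cov}
\sum_kY_i(W_k,z)\der_z^{N-k}=(t')^{(N+1)/2}D(t)\,(t')^{(N-1)/2}.
\end{equation}
Thus $D$ transforms as a differential operator from $K^{(1-N)/2}$ to $K^{(1+N)/2}$, where $K$ is the canonical bundle. In particular $W_1$ transforms as a one-form, and $W_1[1]$ acts on $M$ by the left-hand side of (\ref{charge}).

From now on the parameters are generic. We put $\kk=\kk_0(\xi^i_j)$ and let $A\subset\C$ be the localization of $\kk[\kappa]$ at the ideal $(\kappa)$. This is a discrete valuation ring with residue field $\kk$. Put $\pi_A=A[J_{a,-d}]$ and $W_A=W\cap\pi_A$.

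Modulo $\kappa$, the algebra $\pi_A$ is commutative, and the terms of $W_k$ without derivatives form the $k$-th elementary symmetric polynomial in the $J_a$. So the monomial basis of $W$ stays linearly independent modulo $\kappa$, and hence is an $A$-basis of $W_A$. The operators $L(r)$ with $r\geq0$ preserve $\pi_A$, hence also $W_A$. Moreover
\begin{equation}\label{small}
a_{(s)}b\in\kappa W_A\qquad(a,b\in W_A,\ s\geq0).
\end{equation}

\subsection{Fuchsian operators}\label{S23}

Let $\mu$ be a partition of $N$, and suppose that $\xi_j-\xi_{j'}\notin\Z$ for $j\neq j'$. Put $N_j=\mu_1+\cdots+\mu_j$ and $\lambda_j=N-N_j-\xi_j$.

\begin{dfn}
An operator $P=\sum_{k=0}^Nu_k(t)\der_t^{N-k}$ is \emph{of type} $(\mu,\xi)$ if $u_k\in t^{-k}\C[[t]]$ for all $k$ and
$$P\big(t^{\lambda_j}\C[[t]]\big)\subset t^{\lambda_j+\mu_j-N}\C[[t]]\qquad\text{for all }j.$$
It is \emph{monic} if $u_0=1$.
\end{dfn}

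This notion does not depend on the coordinate. An operator is of type $((N),0)$ exactly when its coefficients are regular. Write $t^NP=\sum_{d\geq0}t^dq_d(\vartheta)$ with $\vartheta=t\der_t$. Then $P$ is of type $(\mu,\xi)$ if and only if each $q_d(s)$ is divisible by
$$\theta_d(s)=\prod_j\ \prod_{0\leq r<\mu_j-d}(s-\lambda_j-r).$$
We have $\deg\theta_d=N-r_d$, where $r_d=\sum_j\min(\mu_j,d)$. Also $\theta_d$ is the greatest common divisor of $\theta_0(s)$ and $\theta_0(s+d)$.

Let $\cP(\mu,\xi)$ be the affine space of monic operators of type $(\mu,\xi)$. On it $q_0=\theta_0$, and $q_d$ has $r_d$ free coefficients for $d\geq1$. So $\kk[\cP(\mu,\xi)]$ is a polynomial ring with $r_d$ generators of level $d$ for each $d\geq1$.

Let $\cE$ be the sheaf on $C$ of differential operators of order at most $N$ from $K^{(1-N)/2}$ to $K^{(1+N)/2}$ which are regular on $U$ and of type $(\mu^i,\xi^i)$ at $x_i$. It is a vector bundle under left multiplication by functions. Let $\cE^0$ be the subbundle defined by $u_0=0$, and let $\cQ$ be the set of monic global sections of $\cE$. If $\cQ$ is nonempty, it is an affine space over $H^0(\cE^0)$. Adjoining a point with the module $W=M((N),0)$ changes none of these objects.

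For $g=0$, the elements of $\cQ$ are the Fuchsian operators with generalized characteristic exponents $[\lambda^i_j]_{(\mu^i_j)}$ in the sense of \cite[Chapter 4]{O}. The exponents at $\infty$ are shifted by $1-N$, and (\ref{charge}) is the Fuchs relation. We use the following result.

\begin{thm}[Oshima {\cite[Theorem 6.14 and Chapter 7]{O}}]\label{oshima}
Let $g=0$, let the type be coprime, and let the exponents be generic subject to the Fuchs relation. Then $\cQ$ is nonempty if and only if $\alpha$ is a root. In that case $\dim\cQ=p$.
\end{thm}

\begin{pro}\label{classical}
In cases (1) and (3) of the Theorem, $\dim H^0(\cE^0)=p$ and $\dim H^1(\cE^0)=1$.
\end{pro}

\begin{proof}
For a partition $\mu$ let $h_k$ be the least $d$ with $r_d\geq k$. If $P$ has order at most $N-k$, then the coefficient of $s^{N-k}$ in $q_d$ is arbitrary for $d\geq h_k$ and zero for $d<h_k$. Hence the filtration of $\cE^0$ by order has the quotients
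$$K^k\Big(\sum_i(k-h^i_k)x_i\Big),\qquad 1\leq k\leq N.$$
Now $\sum_kh_k=\sum_{d\geq0}(N-r_d)=\sum_j\mu_j(\mu_j+1)/2$. The Riemann--Roch theorem therefore gives $\chi(\cE^0)=p-1$. Case (1) follows from Theorem \ref{oshima}.

We always have $h_1=1$ and $h_k\leq k$. If $\mu\neq(N)$, then $h_k\leq k-1$ for $k\geq2$. So in case (3) the top quotient is $K$, and all the others have degree greater than $2g-2$. Thus $H^1(\cE^0)\cong H^1(K)$.
\end{proof}

\section{An upper bound for the coinvariants}

We first identify the modules $M(\mu,\xi)$ modulo $\kappa$. We then prove two lemmas and use the first of them to bound $\dim H_m$.

\subsection{The modules $M(\mu,\xi)$}\label{S31}

In this subsection $v$ denotes the lowest weight vector of one module $M(\mu,\xi)$, where $\xi_j\in\kk$ and $\xi_j-\xi_{j'}\notin\Z$ for $j\neq j'$. The \emph{level} of a vector is its weight minus that of $v$. Put $J_a^-(t)=\sum_{d\geq1}J_{a,-d}t^{d-1}$.

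\begin{lem}\label{type}
The operator $D(t)v$, whose coefficients lie in $M(\mu,\xi)((t))$, is monic of type $(\mu,\xi)$.
\end{lem}

\begin{proof}
Each boson occurs only once in (\ref{miura}). So on $v$ the $a$-th factor may be replaced by $\der_t+\xi_j/t+J_a^-(t)$, where $N_{j-1}<a\leq N_j$. This gives the bounds on the poles.

Fix $j$ and apply the product to $t^{\lambda_j}\C[[t]]$. Each factor lowers the exponent by at most one, so after the last $N-N_j$ factors the exponent is $-\xi_j$. The next $\mu_j$ factors preserve $t^{-\xi_j}$ times power series. The remaining $N_{j-1}$ factors lower the exponent to $-\xi_j-N_{j-1}=\lambda_j+\mu_j-N$.
\end{proof}

Let $\cM(\mu,\xi)$ be the $A$-span of all monomials in the modes of the $W_k$ applied to $v$. It is a $W_A$-module contained in $A[J_{a,-d}]v$. So each of its levels is free of finite rank, and $\cM(\mu,\xi)\otimes_A\C=M(\mu,\xi)$.

\begin{pro}\label{module}
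The module $M(\mu,\xi)$ is irreducible. There is an isomorphism
$$\cM(\mu,\xi)/\kappa\cM(\mu,\xi)\cong\kk[\cP(\mu,\xi)]$$
under which the coefficients of $D(t)$ act as the corresponding coordinate functions.
\end{pro}

\begin{proof}
By (\ref{small}) the modes commute modulo $\kappa$. By Lemma \ref{type}, the left-hand side is therefore a quotient of $\kk[\cP(\mu,\xi)]$. It suffices to show that each level of the irreducible quotient of $M(\mu,\xi)$ is at least as large as the same level of $\kk[\cP(\mu,\xi)]$.

Put $e_a=N-a-\xi_j$ for $N_{j-1}<a\leq N_j$. These numbers are the roots of $\theta=\theta_0$. On the Fock module we have
$$t^ND(t)=\prod_{a=1}^N\Big(\vartheta-e_a+\sum_{d\neq0}J_{a,-d}t^d\Big)=\sum_{d\in\Z}t^dQ_d(\vartheta),$$
where the coefficients of $Q_d(s)$ raise the level by $d$. Write $J_{a,d}=\eta^{1/2}j_{a,d}$ for $d\neq0$, so that the relations among the $j_{a,d}$ do not involve $\eta$. For $d\neq0$, the operator $\eta^{-1/2}Q_d(s)$ is a polynomial in $\eta^{1/2}$ with constant term
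$$Q^0_d(s)=\sum_aj_{a,-d}\prod_{b<a}(s+d-e_b)\prod_{b>a}(s-e_b).$$
The difference $(s'-e)(s+d-e)-(s'+d-e)(s-e)=d(s'-s)$ does not depend on $e$. So the following commutator is a telescoping sum, and for $d\geq1$ we get
$$[Q^0_{-d}(s'+d),Q^0_d(s)]=\frac{\theta(s')\theta(s+d)-\theta(s'+d)\theta(s)}{s'-s}.$$
This is the Bezoutian of $\theta(s)$ and $\theta(s+d)$. Its rank is $N-\deg\theta_d=r_d$.

We can therefore choose $\kk$-linear combinations $X_{d,c}$ of the coefficients of $\eta^{-1/2}Q_d$, and $X^*_{d,c}$ of those of $\eta^{-1/2}Q_{-d}$, for $1\leq c\leq r_d$, whose constant terms satisfy $[X^*_{d,c},X_{d',c'}]=\delta_{dd'}\delta_{cc'}$. At a fixed level, pair the ordered monomials in the $X_{d,c}$ applied to $v$ with the ordered monomials in the $X^*_{d,c}$, by taking the coefficient of $v$. The determinant of this pairing is a polynomial in $\eta^{1/2}$ over $\kk$ with nonzero constant term. It is nonzero because $\eta$ is transcendental over $\kk$. The pairing factors through the irreducible quotient, and the required inequality follows.
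\end{proof}

We now return to $n$ points and put $\cM=\bigotimes_A\cM(\mu^i,\xi^i)$ and $\cP=\prod_i\cP(\mu^i,\xi^i)$. Then $\cM/\kappa\cM=\kk[\cP]$.

\subsection{Two lemmas}\label{S32}

\begin{lem}\label{diag}
Let $\sigma\in\{\kappa,1-\kappa\}$, and let $f(z,w)$ be a symmetric polynomial. Applying the differential operator $D(z)D(w)\vac$ to $(z-w)^\sigma f$ gives an element of $(z-w)^\sigma W[[z,w]]$.
\end{lem}

\begin{proof}
We compute in $\pi$. Factors with different bosons and different variables commute, so $D(z)D(w)\vac=R_1\cdots R_N\vac$ with
$$R_a=(\der_z+J_a^-(z))(\der_w+J_a^-(w))+\frac\eta{(z-w)^2}.$$
Let $h\in\pi[[z,w]]$ be symmetric, and write $J=J_a^-$. Since $\sigma(\sigma-1)=\eta$, the double poles cancel, and
\begin{align*}
(z-w)^{-\sigma}R_a\big((z-w)^\sigma h\big)={}&(\der_z+J(z))(\der_w+J(w))h\\
&+\sigma\,\frac{\der_wh-\der_zh+(J(w)-J(z))h}{z-w}.
\end{align*}
The numerator is antisymmetric, so the right-hand side is a symmetric power series. Apply this $N$ times.
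\end{proof}

Put $\cR=\sum W_k[f]\cM$, where $1\leq k\leq N$ and $f\in\kk[U]$. This is an $A$-submodule of $\cM$.

\begin{lem}\label{gen}
For all $a\in W_A$ and $f\in\kk[U]$ we have $a[f]\cM\subset\cR$. Consequently $H=(\cM/\cR)\otimes_A\C$.
\end{lem}

\begin{proof}
Let $\phi$ be a $\kk$-linear functional on $\cM$ which kills $\cR$. Call $a\in W_A$ good if, for every $u\in\cM$, the series $\phi(Y_i(a,z)u)$ are the expansions of one function in $\kk[U]$. We must show that every element is good. The elements of $A\vac$ and the $W_k$ are good, so it suffices to show that $a_{(s)}b$ is good whenever $a$ and $b$ are.

Fix $u$, and let $G_{ij}$ be the image of (\ref{local}) under $\phi$. Fix $j$ and take the coefficient of one power of the local variable for $w$. Since $a$ is good, the resulting series for $i=1,\dots,n$ come from one function in $\kk[U]$. The orders of its poles are bounded independently of the chosen coefficient. So it lies in a fixed finite-dimensional subspace $E\subset\kk[U]$, and the $G_{ij}$ come from elements $G_j\in E\otimes\kk((t_j))$.

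Now exchange the two fields and use that $b$ is good. We find that the $G_j$ are the expansions of one element $G\in E\otimes\kk[U]$. Since $z$ is \'etale, $G$ has an expansion along the diagonal in powers of $z-w$ with coefficients in $\kk[U]$. The expansions of these coefficients at $x_i$ are the series $\phi(Y_i(a_{(s)}b,w)u)$. Hence $a_{(s)}b$ is good.
\end{proof}

\subsection{Correlation functions of the Miura operator}\label{S33}

For a conformal block $\phi$, consider the differential operator in $m$ variables
$$F^\phi_m=\sum_{k_1,\dots,k_m=0}^N\phi\big(W_{k_1}(z_1)\cdots W_{k_m}(z_m)v\big)\,\der_{z_1}^{N-k_1}\cdots\der_{z_m}^{N-k_m}.$$
Recall that $W_0=\vac$. The coefficients of the iterated expansions of $F^\phi_m$ at the $x_i$ are values of $\phi$ on $H_m$, and they determine $\phi$ on $H_m$. So $F_m^\phi=0$ if and only if $\phi(H_m)=0$, and $\dim H_m$ is the dimension of the space of all $F_m^\phi$. In particular this number is not changed by adjoining points with the module $W$.

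\begin{pro}\label{upper}
We have $\dim H_m\leq\dim\Sym^mH^0(\cE)$. If $\phi(v)\neq0$ for some conformal block $\phi$, then $\cQ$ is nonempty.
\end{pro}

\begin{proof}
By property (a) of Subsection \ref{S21}, formula (\ref{cov}) and Lemma \ref{type}, the operator $F^\phi_m$ is of type $(\mu^i,\xi^i)$ at $x_i$ in each variable when the other variables are fixed. For $m=1$ its leading coefficient is $\phi(v)$, which proves the second assertion.

The poles of $F^\phi_m$ along the diagonals have order at most $2N$. Let $\Delta$ be the sum of the diagonals in $C^m$. Then $F_m^\phi$ lies in the finite-dimensional space
$$\cS=H^0\big(C^m,\cE^{\boxtimes m}(2N\Delta)\big)^{S_m},$$
which is defined over $\kk$ and does not depend on $\kappa$. For $m\leq1$ there is nothing more to prove.

Let $m\geq2$. For $c\in\C$, let $\cS(c)$ be the set of $F\in\cS$ such that
\begin{equation}\label{cond}
(z_1-z_2)^{-\sigma}F\big((z_1-z_2)^\sigma f(z_1,z_2)\big)
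\end{equation}
has no pole along the diagonal $z_1=z_2$, for both $\sigma=c$ and $\sigma=1-c$ and for all symmetric polynomials $f$. Here only $\der_{z_1}$ and $\der_{z_2}$ act, and the other derivatives are treated as symbols. By property (b) and Lemma \ref{diag}, we have $F^\phi_m\in\cS(\kappa)$.

The subspace $\cS(c)$ is defined by linear equations with coefficients in $\kk[c]$. Since $\kappa$ is transcendental over $\kk$, we have $\dim\cS(\kappa)\leq\dim\cS(0)$.

It remains to bound $\cS(0)$. Every polynomial in $z_1,z_2$ has the form $f+(z_1-z_2)f'$ with $f$ and $f'$ symmetric. So an element of $\cS(0)$ sends every polynomial in $z_1,z_2$ to a function without pole along $z_1=z_2$. Its coefficients then have no pole there. By symmetry they have no pole along any diagonal. Thus
$$\cS(0)\subset H^0(C^m,\cE^{\boxtimes m})^{S_m}=\Sym^mH^0(\cE).\qedhere$$
\end{proof}

\section{Fusion rules}

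\subsection{Main theorem}\label{S41}

\begin{thm}[Main Theorem]\label{main}
Let the parameters be generic. If $g=0$, assume that $n\geq3$ and that the type is coprime. If $g=1$, assume that some $\mu^i$ is not $(N)$.

\noindent
(i) If $g\geq1$, or if $g=0$ and $\alpha$ is a root, then $\dim H_m=\binom{m+p}{p}$ for all $m\geq0$.

\noindent
(ii) If $g=0$ and $\alpha$ is not a root, then $H_0=0$. If in addition some $\mu^i$ is $(1^N)$, then $H=0$.
\end{thm}

This is the theorem of the introduction, because $H$ is the union of the $H_m$, and a root is real exactly when $p=0$.

Simpson \cite{S} listed the rigid types which contain the partition $(1^N)$. Such types are always coprime, so we obtain the following.

\begin{cor}\label{simpson}
Let $M^1$ and $M^2$ be semi-degenerate modules of types $\mu^1$ and $\mu^2$, and let $M^3$ be a Verma module, with generic parameters. The fusion rule $N_{M^1M^2}^{(M^3)'}$ is $0$ if $\alpha$ is not a root, and is infinite if $\alpha$ is an imaginary root. In the remaining cases it equals $1$. Up to order, these are the following pairs $\mu^1$, $\mu^2$:
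$$\begin{array}{lll}
(N-1,1),&(1^N),&N\geq2;\\
(r,r),&(r,r-1,1),&N=2r\geq4;\\
(r+1,r),&(r,r,1),&N=2r+1\geq5;\\
(4,2),&(2,2,2),&N=6.
\end{array}$$
\end{cor}

The first line is the case of \cite{FL,Wy}. Theorem \ref{main} also covers the rigid types without a Verma module. For example, three generic $W_4$-modules of type $(2,1,1)$ have fusion rule $1$.

\subsection{Proof of main theorem}\label{S42}

Put $\Lambda=\kk[U]^N$. To $(f_1,\dots,f_N)\in\Lambda$ we attach the operator $y=\sum_kW_k[f_k]$ on $\cM$, and we write $y\in\Lambda$. By Proposition \ref{module} and (\ref{cov}), $y$ acts on $\cM/\kappa\cM=\kk[\cP]$ as multiplication by the affine linear function
$$\bar y(P_1,\dots,P_n)=\sum_{i,k}\Res_{x_i}f_k\,u^i_k\,dz,\qquad P_i=\sum_ku^i_k\,\der_z^{N-k}.$$
By the converse of the residue theorem, the common zeros of the functions $\bar y$ form the set $\cQ$, and the common zeros of their linear parts form $H^0(\cE^0)$. By Serre duality, the elements of $\Lambda$ whose linear part vanishes form the space $H^1(\cE^0)^*$.

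Steps 1--3 prove (i), and Steps 4 and 5 prove (ii).

\medskip
{\it Step 1. The quotient modulo $\kappa$.}
Assume the hypothesis of (i). By (\ref{charge}), the element $W_1[1]\in\Lambda$ acts on $\cM$ as zero. By Proposition \ref{classical}, it therefore spans the space of elements whose linear part vanishes. Let $y_1,y_2,\dots$ be a basis of a complement of $W_1[1]$ in $\Lambda$. Then $\cR=\sum_sy_s\cM$.

The functions $\bar y_s$ have linearly independent linear parts. So they are part of a system of affine coordinates on $\cP$, and the number of remaining coordinates is $\dim H^0(\cE^0)=p$. Hence
\begin{equation}\label{poly}
\cM/(\cR+\kappa\cM)=\kk[\cP]/(\bar y_1,\bar y_2,\dots)
\end{equation}
is a polynomial ring in $p$ variables.

\medskip
{\it Step 2. The $A$-module $\cM/\cR$ is torsion free.}
Suppose that $\kappa u=\sum_sy_su_s$ with $u,u_s\in\cM$. Then $\sum_s\bar y_s\bar u_s=0$ in $\kk[\cP]$. The $\bar y_s$ are independent variables, so all relations among them are Koszul relations. Hence there are $u'_s\in\cM$ and finitely many $u_{sr}=-u_{rs}\in\cM$ such that
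$$u_s=\sum_ry_ru_{sr}+\kappa u_s'.$$
It follows that
$$\kappa u=\sum_{s<r}[y_s,y_r]u_{sr}+\kappa\sum_sy_su'_s.$$
By (\ref{comm}) and (\ref{small}), the commutator $[y_s,y_r]$ is $\kappa$ times a sum of operators $a[f]$ with $a\in W_A$ and $f\in\kk[U]$. Lemma \ref{gen} now gives $\kappa u\in\kappa\cR$. Since $\cM$ is torsion free, $u\in\cR$.

\medskip
{\it Step 3. The dimension of $H_m$.}
The monomials of degree at most $m$ in the $p$ variables of (\ref{poly}) lift to elements of $\cM$ obtained from $v$ by applying at most $m$ modes. These lifts are $A$-linearly independent in $\cM/\cR$. Indeed, by Step 2 a nontrivial relation could be divided by a power of $\kappa$ so as to remain nontrivial in (\ref{poly}). By Lemma \ref{gen} they are linearly independent in $H$. Thus $\dim H_m\geq\binom{m+p}p$.

The leading coefficient of a global section of $\cE$ is a constant, so $\dim H^0(\cE)\leq p+1$. Proposition \ref{upper} gives the opposite inequality. This proves (i).

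\medskip
{\it Step 4. Vanishing on $v$.}
Let $g=0$, and suppose that $\alpha$ is not a root. Then $\cQ$ is empty by Theorem \ref{oshima}. By Proposition \ref{upper}, every conformal block vanishes on $v$, that is, $H_0=0$.

\medskip
{\it Step 5. The case of a Verma module.}
Suppose in addition that $\mu^1=(1^N)$, and put $M_*=M^1\otimes v_2\otimes\cdots\otimes v_n$.

We first show that $M_*$ maps onto $H$. The curve $C\setminus\{x_1\}$ is affine, so a function in $\kk[U]$ can have arbitrary expansions at $x_2,\dots,x_n$ up to any finite order. Let $u'\in M^2\otimes\cdots\otimes M^n$, and let $X$ be a mode of some $W_k$ acting on one of these factors. By (\ref{cov}), we can choose $y\in\Lambda$ whose terms at $x_2,\dots,x_n$ together act on $u'$ as $X$ plus a scalar. So in $H$ the image of $M^1\otimes Xu'$ is contained in that of $M^1\otimes u'$. The claim follows by induction on the number of modes.

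The affine linear functions $\bar y$ have no common zero, so some $y\in\Lambda$ satisfies $\bar y=1$. Write $y=\sum_iy^{(i)}$, where $y^{(i)}$ is the residue at $x_i$. The functions $\bar y^{(i)}$ depend on different factors of $\cP$. So they are constants $c_i$ with $\sum_ic_i=1$. By Lemma \ref{type}, $y^{(i)}v_i=c_iv_i$. Hence $y$ preserves $M_*\cong M^1$ and acts on it as
$$T=y^{(1)}+c_2+\cdots+c_n.$$

For $\mu^1=(1^N)$ we have $\theta_d=1$ for all $d\geq1$. So the $N$ coefficients of each $q_d$ with $d\geq1$ are independent coordinates on $\cP(\mu^1,\xi^1)$. As $\bar y^{(1)}$ is constant, $y^{(1)}$ contains no mode which raises the level. Therefore $T$ preserves the part of $\cM(\mu^1,\xi^1)$ of level at most $d$, for each $d$. This part is a free $A$-module of finite rank, and $T$ is the identity on it modulo $\kappa$. So $T$ is invertible, and $M_*=yM_*$ maps to zero in $H$. Thus $H=0$, and the theorem is proved.\qed

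\end{document}
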